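\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\BS}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\HD}{\mathit{HD}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ad}{\operatorname{ad}^0}
\newcommand{\Ad}{\operatorname{Ad}}
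\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ol}{\overline}
\renewcommand{\wp}{\mathfrak p}

\begin{document}

\title[Hilbert modularity of well-poised sums]{Hilbert modularity of well-poised ${}_4F_3(-1)$ sums with arbitrary denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen, Grove, Long and Tu showed that the degree four Galois representation attached to the well-poised datum $\{r,r,\frac12,\frac12\}$, $\{1,1,r+\frac12,r+\frac12\}$ at $-1$ comes from a pair of modular forms of weights two and three when $r$ is one of the eleven numbers $j/12$. We prove the corresponding statement for every non-integral rational $r$, with Hilbert modular forms over a real cyclotomic field. More generally, we prove automorphy over the cyclotomic field itself for every primitive member of a two-parameter well-poised family. The proof changes the parameters one prime at a time, using an automorphy lifting theorem that also applies at $2$, $3$ and $5$.
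\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Galois representations attached to hypergeometric data are expected to be automorphic. For data of length greater than two, most known results either concern a finite list of data or require an unspecified extension of the base field. In this paper we treat an infinite family of length four without extending the field.

For $r,d\in\Q$ consider the well-poised data
\[
\HD_4(r,d)=\left\{\begin{array}{cccc} r&r&d&1-d\\ 1&1&1+r-d&r+d\end{array}\right\},\qquad \HD_4(r)=\HD_4(r,1/2).
\]
The first is primitive exactly when $r,d,r\pm2d\notin\Z$. Let $M$ be the least positive multiple of $4$ with $Mr/2,\,Md\in\Z$, let $K=\Q(\zeta_M)$, and let $K^+$ be its maximal real subfield. For a prime $\wp\nmid M$ of $K$ of norm $q$, let $H_q$ be the finite field hypergeometric function \eqref{eq:H}, and define in terms of Gauss and Jacobi sums
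\[
\Omega_\wp=q\,\frac{\g(\iota_\wp(d-r))\,\g(\iota_\wp(-d-r))}{\g(\iota_\wp(-r))^2},\qquad
\psi(\wp)=-J\left(\iota_\wp\left(\tfrac r2\right),\iota_\wp\left(\tfrac{1-r}2\right)\right).
\]
Both are algebraic Hecke characters of $K$ by Weil \cite{We}. When $d=1/2$ we have $\Omega_\wp=J(\iota_\wp(r),\iota_\wp(1/2))^2$, and $\Omega_\wp H_q(\HD_4(r);-1;\wp)$ is the Frobenius trace of Katz's representation $\rho_{\{\HD_4(r);-1\}}$ of $G_K$, see \cite[\S4.4]{HMM2}. We take this representation to be semisimple.

McCarthy and Papanikolas \cite{MP} factored this trace for $r=1/2$ into coefficients of newforms of weights two and three. Allen, Grove, Long and Tu \cite[Theorem 1.4]{HMM2} did so for $r=j/12$, $1\le j\le11$. Their method needs a certain eta quotient to be a congruence form, and this restricts the denominator of $r$. Our main result removes the restriction.

\begin{theorem}\label{thm:main}
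Let $r\in\Q\smallsetminus\Z$. There are cuspidal Hilbert newforms $f_{2,r}$ and $f_{3,r}$ over $K^+$, of parallel weights two and three, the first with CM by $K$, such that
\[
\rho_{\{\HD_4(r);-1\}}\simeq\left(\rho_{f_{2,r}}\otimes\rho_{f_{3,r}}\right)|_{G_K}.
\]
If $\wp\nmid M$ lies over a prime $\wp^+$ of $K^+$ that splits in $K$, then
\[
\Omega_\wp\,H_q(\HD_4(r);-1;\wp)=a_{\wp^+}(f_{2,r})\,a_{\wp^+}(f_{3,r}).
\]
\end{theorem}

Thus $\rho_{\{\HD_4(r);-1\}}$ extends to $G_{K^+}$. The $L$-function of the extension is the entire function $L(f_{2,r}\times f_{3,r},s)$, which belongs to an automorphic representation of $\GL_4(\A_{K^+})$ by \cite{Ra}. We deduce Theorem \ref{thm:main} from a result for the whole family.

\begin{theorem}\label{thm:family}
Let $\HD_4(r,d)$ be primitive. There are isobaric automorphic representations $\pi_1,\pi_2$ of $\GL_2(\A_K)$, unramified outside $M$, whose Hecke eigenvalues satisfy
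\[
\Omega_\wp\,H_q(\HD_4(r,d);-1;\wp)=\psi(\wp)\,a_\wp(\pi_1)+\ol{\psi(\wp)}\,a_\wp(\pi_2)\qquad\text{for all }\wp\nmid M.
\]
\end{theorem}

Later developments of the explicit method, such as \cite{GLRT,MB}, treat further finite lists of data. See \cite[\S1]{GLRT} for potential automorphy of data defined over $\Q$. In length two, Darmon \cite{Da} proposed changing the parameters by congruences, and infinite families have recently been treated in this way in \cite{R2}; see also \cite{Odd}. The motives in \cite{Da,R2} correspond to forms of weight two, for which lifting theorems are available over arbitrarily ramified fields.

We follow Darmon's plan, but in weight three. Introducing a prime $p$ into the denominator then requires a lifting theorem for Hodge--Tate weights $\{0,2\}$ over fields ramified at $p$. Dieulefait \cite{Di} recently proved one for potentially modular representations of totally real fields, assuming $p\ge7$ and non-dihedral residual image. We also need $p=2,3,5$. Moreover, the two-dimensional pieces of $\rho_{\{\HD_4(r);-1\}}$ are reducible modulo $2$. We escape this by moving $d$ away from $1/2$, which mixes weights two and three and so leads to unitary groups. The following theorem, whose terms are recalled in \S\ref{ss:aut}, covers what is needed.

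\begin{theorem}\label{thm:lift}
Let $p$ be a prime and $K$ any CM field containing $\zeta_{12}$ and $\zeta_p$. Let $\rho:G_K\to\GL_2(\ol\Q_p)$ belong to a regular polarized weakly compatible system. Suppose that $\bar\rho$ is irreducible and is the reduction of a polarized automorphic representation. If $p$ is odd, suppose that $\bar\rho(G_K)$ is adequate. If $p=2$, suppose that $\bar\rho$ has projective image $\PGL_2(\F_8)$ and that its pairing is not alternating. Then $\rho$ is automorphic.
\end{theorem}

The strategy for Theorem \ref{thm:lift} is Dieulefait's. One compares multiplicities of patched modules over $K$ and over a field of potential automorphy, and mixes local components by the tensor product trick of Harris in the form of Calegari--Emerton--Gee \cite{CEG}. Our version works at every $p$, and it counts at one place at a time, using a single supercuspidal type instead of Serre weights.

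\begin{remark}
For $12r\in\Z$ the forms in \cite{HMM2} come from $\Q$ and have explicit $q$-expansions. We give no such expansions for general $r$, and we do not address the complex and $p$-adic formulae of \cite{HMM2}.
\end{remark}

In \S\ref{s:prelim} we fix notation and split the length four sum into two double sums. The corresponding two-dimensional representations and their reductions are studied in \S\ref{s:two}. Theorem \ref{thm:lift} is proved in \S\ref{s:lift}, and Theorems \ref{thm:main} and \ref{thm:family} in \S\ref{s:four}.

\section{Notation and Background}\label{s:prelim}

\subsection{Hypergeometric character sums}
For $a\in\frac1M\Z/\Z$, let $\iota_\wp(a)$ be the character of the residue field $\F_q$ with $\iota_\wp(a)(y)\equiv y^{(q-1)a}\pmod\wp$. All characters vanish at $0$, and $\varepsilon,\phi$ are the trivial and quadratic ones. If the rows of a datum correspond to characters $R_i$ and $Q_i$, then
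\begin{equation}\label{eq:H}
H_q(\HD;\lambda;\wp)=\frac1{1-q}\sum_\chi\chi((-1)^n\lambda)\prod_{i=1}^n\frac{\g(R_i\chi)\,\g(\ol{Q_i\chi})}{\g(R_i)\,\g(\ol{Q_i})}.
\end{equation}
We also write this as $H(R_1,\dots,R_n;Q_1,\dots,Q_n;\lambda)$. Put
\[
X=\{(t,u): t,u\ne0,1,\ t\ne u\},\qquad g_1=\frac{4t}{(1-t)^2},\qquad g_2=\frac{u(1-u)}{u-t},
\]
and define
\[
\BS_\wp(a,d)=\sum_{P\in X(\F_q)}\iota_\wp(a)(g_1(P))\,\iota_\wp(d)(g_2(P)).
\]

\begin{lemma}\label{lem:split}
If $\HD_4(r,d)$ is primitive, then
\[
\Omega_\wp H_q(\HD_4(r,d);-1;\wp)=\psi(\wp)\,\BS_\wp\left(-\tfrac r2,d\right)+\ol{\psi(\wp)}\,\BS_\wp\left(\tfrac{1-r}2,d\right).
\]
\end{lemma}
\begin{proof}
Let $R=\iota_\wp(r)$ and $D=\iota_\wp(d)$. By McCarthy's well-poised formula \cite{Mc}, restated in \cite[Theorem 4.2]{HMM2}, the left side equals
\[
q\sum_{A^2=\ol R}H(A,D,\ol D;\ol A,\varepsilon,\varepsilon;1).
\]
By \eqref{eq:H}, adding a column $(A;Q)$ with $A\ne Q$ replaces $H(\lambda)$ by
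\[
J(A,\ol AQ)^{-1}\sum_tA(t)\,\ol AQ(1-t)\,H(\lambda t).
\]
Start from $H(D;\varepsilon;\lambda)=\ol D(1-\lambda)$. Adding $(\ol D;\varepsilon)$, with summation variable $1/u$, gives $H(D,\ol D;\varepsilon,\varepsilon;t)=-\sum_uD(g_2(t,u))$. Adding $(A;\ol A)$ with $A=\iota_\wp(a)$ then gives $-\ol A(4)\BS_\wp(a,d)/J(A,\ol A^2)$ at $\lambda=1$. Finally $q/J(A,\ol A^2)=J(\ol A,A^2)=A(4)J(\ol A,A\phi)$ by the duplication formula.
\end{proof}

\subsection{Automorphic Galois representations}\label{ss:aut}
Fix isomorphisms $\ol\Q_p\simeq\mathbb C$ and a complex conjugation $c$. Let $\epsilon$ be the cyclotomic character, of Hodge--Tate weight $-1$. Frobenius elements are geometric. For a CM field $K$, a rank $n$ representation $\rho$ of $G_K$ is \emph{polarized} if it carries a perfect symmetric pairing with
\[
\langle\rho(g)y,\rho(cgc)y'\rangle=\epsilon(g)^{1-n}\langle y,y'\rangle .
\]
This amounts to a totally odd extension of $\rho$ to $G_{K^+}$ with values in the group $\mathcal G_n$ of \cite[\S2.1]{CHT}. We fix an algebraic character $\eta$ of $G_{\Q(i)}$ with $\eta\eta^c=\epsilon^{-1}$, coming from $y^2=x^3-x$. Weakly compatible systems are as in \cite[\S5.1]{BLGGT}, and \emph{regular} means that the Hodge--Tate weights at each embedding are distinct. In rank two we call their difference the \emph{gap}. A finite group $\Gamma\subset\GL_n(k)$ is \emph{adequate} if $H^1(\Gamma,k)=H^1(\Gamma,\mathfrak{gl}_n/k)=0$ and its semisimple elements span $\mathfrak{gl}_n$ \cite{Th,GHT}.

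An irreducible $\rho$ is \emph{automorphic} if it is the representation attached in \cite{HLTT} to a regular algebraic cuspidal $\pi$. If $\pi$ is conjugate self-dual, this representation lies in a regular polarized weakly compatible system and satisfies local-global compatibility at all places \cite[Theorem 2.1.1]{BLGGT}, \cite{Ca}. We use the following results from \cite{BLGGT}.
\begin{itemize}
\item[(A)] Automorphy of polarized representations ascends and descends along solvable CM extensions that preserve irreducibility (Lemma 2.2.2). Such extensions exist with finitely many prescribed completions, linearly disjoint from a given field (\S A.2).
\item[(B)] Finitely many irreducible regular polarized weakly compatible systems become automorphic over a common Galois CM extension, linearly disjoint from a given field (Theorem 5.4.1).
\item[(C)] In a regular weakly compatible system with irreducible members, the reductions modulo $\ell$ are irreducible over $K(\zeta_\ell)$ for a set of primes $\ell$ of density one (Proposition 5.3.2).
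\end{itemize}
In rank two, one member of a system is irreducible if and only if all are, because de Rham characters come from algebraic Hecke characters.

\section{Two dimensional hypergeometric Galois representations}\label{s:two}

\subsection{Construction}
Let $x=(a,d)\in(\Q/\Z)^2$, let $M$ be any multiple of $4$ with $Mx=0$, and let $K=\Q(\zeta_M)$. Let $\cK_x$ be the Kummer sheaf on $X$ whose trace function is the summand of $\BS_\wp(x)$. We write $\sigma_{x,p}$, or $\sigma_x$, for the semisimplification of $H^2_c(X_{\ol\Q},\cK_x)$ with coefficients in $\ol\Q_p$. Enlarging $M$ restricts $\sigma_x$ to a subgroup.

Let $\ol X$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at $(0,0),(1,1),(\infty,\infty)$, with exceptional curves $E_i$. Let $T_i$, $U_i$, $\Delta$ be the strict transforms of $t=i$, $u=i$, $t=u$. These ten curves form a normal crossings boundary over $\Z$, whose class is $-2\omega$ for $\omega$ the canonical class. The exponents of $g_1^ag_2^d$ along them are
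\begin{equation}\label{eq:exp}
\begin{array}{c|c|c|c|c|c}
T_0,E_0&T_1,E_1&T_\infty&E_\infty&U_0,U_1&U_\infty,\Delta\\ \hline
a&-2a&a+d&a-d&d&-d
\end{array}
\end{equation}
We call $x$ \emph{nondegenerate} if these are all nonzero in $\Q/\Z$. Both parameters on the right side of Lemma \ref{lem:split} are nondegenerate.

\begin{proposition}\label{prop:sigma}
Let $x$ be nondegenerate.
\begin{enumerate}
\item The $\sigma_{x,p}$ form a regular weakly compatible system of rank two, pure of weight two and unramified outside $M$, with traces $\BS_\wp(x)$. If $d=1/2$, the Hodge--Tate weights are $\{0,2\}$ at every embedding.
\item The system $\sigma_x\otimes\eta^{-1}$ is polarized. If $p=2$ and the odd-order part of $x$ is nondegenerate, the pairing reduces to a perfect pairing that is not alternating.
\end{enumerate}
\end{proposition}
\begin{proof}
All boundary monodromies are nontrivial, so $H^i_c(X,\cK_x)=H^i(X,\cK_x)$. Since $X$ is affine with Euler characteristic $2$, only $H^2$ is nonzero, and it has dimension two. It is an eigenspace in the cohomology of the cover $y_1^M=g_1$, $y_2^M=g_2$, and it is a direct summand of $H^2$ of a smooth projective model. This gives (1), apart from the Hodge numbers.

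Let $B(e)=\{e\}-\frac12$ and $W=\sum_ZB(e_Z)Z$, where $Z$ runs over the boundary curves and $e_Z$ is as in \eqref{eq:exp}. The canonical extensions of $\cK_{\pm x}$ have classes $\omega\mp W$, and their coherent cohomology is $\mathrm{gr}^0_F$ of the cohomology above \cite[\S3]{EV}. By Riemann--Roch,
\[
\{h^{2,0},h^{0,2}\}=\{1+\tfrac12(W^2\pm W\cdot\omega)\}.
\]
We have $T_0+E_0\sim T_1+E_1\sim T_\infty+E_\infty$ and $U_0+U_1-U_\infty-\Delta\sim E_\infty-T_\infty$. Hence
\[
W\sim m_+T_\infty+m_-E_\infty,\qquad m_\pm=B(a)-B(2a)+B(a\pm d)\mp B(d).
\]
By symmetry we may take $0<a<\frac12$ and $0<d\le\frac12$. Then $W\sim0$ if $a<d$, and $W\sim-E_\infty$ if $a>d$. The Hodge numbers are $(1,0,1)$ in the first case, and $(1,1,0)$ or $(0,1,1)$ in the second. Applying this to every conjugate of $x$ proves (1).

The cover is defined over $\Q$, and $c$ exchanges the eigenspaces for $x$ and $-x$. The pairing $\langle y,y'\rangle=y\cup cy'$ is perfect with multiplier $\epsilon^{-2}$. It is symmetric because the degree is even and $c$ acts trivially on $\Q_p(-2)$. So the twist by $\eta^{-1}$ is polarized.

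If the boundary monodromies remain nontrivial modulo $2$, the first paragraph applies to integral and residual coefficients, so the pairing is perfect integrally. The region $0<t<u<1$ is a pentagon fixed pointwise by $c$, with consecutive sides $T_0,E_0,\Delta,E_1,U_1$. Put $n_j=(e^{2\pi ie_j}-1)^{-1}$, where $e_j$ is the exponent on the $j$th side. By Kita--Yoshida \cite{KY}, the twisted cycle on this pentagon has self-intersection
\[
1+\sum_{j\in\Z/5\Z}n_j+\sum_{j\in\Z/5\Z}n_jn_{j+1}.
\]
Since $n_1=n_2$ and $n_3+n_5=-1$, this equals $n_1+n_1^2=e^{2\pi ia}/(e^{2\pi ia}-1)^2$, which is a $2$-adic unit.
\end{proof}

\begin{lemma}\label{lem:cong}
Let $x,x'$ be nondegenerate with $x-x'$ of $p$-power order. If $\bar\sigma_{x,p}$ is irreducible over a field where both are defined, then $\bar\sigma_{x',p}\simeq\bar\sigma_{x,p}$ over that field.
\end{lemma}
\begin{proof}
The traces are congruent term by term. Now use Chebotarev's theorem and the linear independence of irreducible characters.
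\end{proof}

\subsection{Residual images}
The locus $\partial g_2/\partial u=0$ in $X$ is the curve $Y:t(2u-1)=u^2$. With $w=1-2u$ it becomes the line $w\neq0,\pm1$, on which
\begin{equation}\label{eq:Y}
t=-\frac{(1-w)^2}{4w},\qquad g_1=-\frac{16w(1-w)^2}{(1+w)^4},\qquad g_2=w.
\end{equation}

\begin{lemma}\label{lem:two}
Let $y=(1/7,3/7)$. The projective image of $\bar\sigma_{y,2}$ is $\PGL_2(\F_8)$ over every cyclotomic field containing $\zeta_{28}$.
\end{lemma}
\begin{proof}
The representation is defined over $\Q(\zeta_7)$ and has coefficients in $\F_8$. As $\PGL_2(\F_8)$ is simple and nonabelian, it suffices to work over $\Q(\zeta_7)$.

For fixed $t$ the map $g_2$ has degree two in $u$, so the points outside $Y$ cancel in pairs modulo $2$. Let $\chi=\iota_\wp(1/7)$ and $\zeta=\zeta_7$. By \eqref{eq:Y},
\[
\BS_\wp(y)\equiv\chi(-16)\sum_{j=0}^6N_j\zeta^j\pmod2,\qquad N_j=\#\{w:\chi(w^4(1-w)^2(1+w)^3)=\zeta^j\}.
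\]
Counting gives
\[
\begin{array}{c|c|c|c}
q&\text{choice of }\wp&(N_0,\dots,N_6)&\sum N_j\zeta^j\bmod2\\ \hline
29&\chi(2)=\zeta&(4,3,2,2,3,4,8)&\zeta+\zeta^4\\
43&\chi(3)=\zeta&(3,6,3,5,9,9,5)&\zeta
\end{array}
\]
The ratio $\gamma$ of the Frobenius eigenvalues satisfies $\gamma+\gamma^{-1}+2=|\BS_\wp(y)|^2/q^2$. Modulo $2$ this is $\zeta^3+\zeta^{-3}$ in the first row and $1$ in the second. So the projective image has elements of orders $7$ and $3$. The maximal subgroups of $\PGL_2(\F_8)$ have orders $56$, $18$ and $14$, and the claim follows.
\end{proof}

For odd $p$ we construct a hypergeometric analogue of the good dihedral primes of Khare and Wintenberger \cite{KW}.

\begin{lemma}\label{lem:dihedral}
Let $8\mid M$ and let $\ell\equiv1\pmod M$ be prime. There is a nondegenerate $z$, of order $\ell^m$ for some $m$, with the following property. For every $x$ with $Mx=0$ and every $p\ne\ell$, the representation $\bar\sigma_{x+z,p}$ is irreducible over $\Q(\zeta_{M\ell^m})$, and its projective image has order divisible by $\ell$.
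\end{lemma}
\begin{proof}
Since $\sum_{\beta\bmod\ell}\bigl(\frac{\beta^2+8}\ell\bigr)=-1$, we can choose an integer $\beta$ with $\beta^2+8$ a nonresidue. Then $\beta\not\equiv0,\pm1\pmod\ell$. Put $h=g_1g_2^\beta$. By \eqref{eq:Y}, its critical scheme over $\Z_\ell$ is the subscheme of $Y$ given by
\[
(1-\beta)w^2-6w+(1+\beta)=0.
\]
The discriminant is $4(\beta^2+8)$. So there are two critical points $P_\pm$, whose reductions are nondegenerate and conjugate over $\F_\ell$. As $\beta\to+\infty$, the real roots are $1-2/\beta+O(\beta^{-2})$ and $-1-4/\beta+O(\beta^{-2})$, where $|h|$ tends to $0$ and $\infty$ respectively. Taking $\beta$ large in its residue class, we may assume that the $\ell$-adic unit $\gamma=h(P_+)/h(P_-)$ is not a root of unity. Choose $m$ such that $\gamma$ is not an $\ell^m$th power in $\Q_\ell^{\rm nr}$. It is not one in $\Q_\ell^{\rm nr}(\zeta_{\ell^m})$ either, since $H^1((\Z/\ell^m\Z)^\times,\mu_{\ell^m})=0$. Put $z=(1,\beta)/\ell^m$.

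The completion of $\Q(\zeta_{M\ell^m})$ above $\ell$ is $\Q_\ell(\zeta_{\ell^m})$. We compute $\sigma_{x+z}$ there from the nearby cycles on $\ol X$ of the extension by zero of $\cK_x\otimes\cK_z$. The sheaf $\cK_x$ is lisse on the integral model of $X$.

At a point of $X(\ol\F_\ell)$ with $dh\ne0$, the cover $y^{\ell^m}=h$ is smooth over the base and has a single point above it. Its nearby cycles there are one-dimensional with trivial group action, so those of $\cK_z$ vanish.

At a boundary point, the orders of $h$ are prime to $\ell$ by \eqref{eq:exp}. We can therefore choose \'etale coordinates $s,s'$, adapted to the boundary, in which $h$ is a monomial. The sheaf is then an exterior product. Its first factor is a nontrivial eigensheaf for the cover $s\mapsto s^{M\ell^m}$ of the affine line, and has no nearby cycles at $s=0$ for the same reason as before. The stalk vanishes by the K\"unneth formula \cite[4.7]{Il}.

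At $P_\pm$ the Morse lemma gives \'etale coordinates over $\Z_\ell^{\rm nr}$ with $h=h(P_\pm)(1+s^2+s'^2)$. As inertia modules, the two stalks are thus one and the same complex, twisted by the Kummer characters of $h(P_\pm)$. Their sum has dimension two, so each is a line. Frobenius exchanges the lines. The ratio of their inertia characters is the Kummer character of $\gamma$, which has nontrivial $\ell$-power order. These properties persist modulo $p$ and imply the lemma.
\end{proof}

\section{Automorphy lifting and the Proof of Theorem \ref{thm:lift}}\label{s:lift}

\subsection{Preparations}
Assume the hypotheses of Theorem \ref{thm:lift}, and let $\rho_0$ be the given automorphic lift of $\bar\rho$. Let $\cO$ be a coefficient ring, enlarged when necessary, with uniformizer $\varpi$ and residue field $k$. All global lifts are polarized and unramified almost everywhere. Call a polarized residual representation \emph{good} if its image is adequate and, when $p=2$, its pairing is not alternating. The last condition is Thorne's strong residual oddness \cite{Th}.

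\begin{lemma}\label{lem:companion}
There is a polarized automorphic $\rho_0'$ of rank two, with reduction $\bar\rho'$, such that $\bar\rho$, $\bar\rho'$ and $\bar\rho\otimes\bar\rho'\otimes\bar\eta$ are good.
\end{lemma}
\begin{proof}
For odd $p$, take a CM newform of weight two and trivial character whose CM field is not contained in the field cut out by $\bar\rho$. Twist its Hecke character by a ring class character of order prime to $2p$ that is ramified at a new prime. Then $\bar\rho'$ is irreducible on $\ker\bar\rho$ and has image of order prime to $p$. The tensor product is adequate by \cite[Lemma A.3.1]{BLGG}.

For $p=2$, apply a lift of Frobenius to the coefficients of $\rho_0$. The standard module of $\SL_2(\F_8)$, and its tensor product with its Frobenius twist, are adequate by \cite[Corollary 9.4]{GHT}. Our images differ from these by scalars of odd order. A tensor product of non-alternating pairings is non-alternating.
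\end{proof}

From now on all extensions of $K$ are CM and linearly disjoint from the field cut out by $\bar\rho\oplus\bar\rho'\oplus\bar\eta$. By (A) we may assume that there is a finite set $S$ of places of $K^+$, split in $K$ and including those above $p$, such that $\rho,\rho_0,\rho_0',\eta$ are unramified outside $S$, and semistable and residually trivial at $S$. We identify a split place $v$ with a chosen place of $K$ above it. The results of \S\S\ref{ss:patch}--\ref{ss:swap} also hold over any extension over which $\rho_0$ and $\rho_0'$ remain automorphic.

A \emph{component} at $v$ is the closure of a geometrically irreducible component of the generic fibre of the local lifting ring $R_v^\square$. For $v\mid p$ we use instead a potentially semistable quotient with regular weights \cite{Ki0}. In rank two, components have relative dimension $4$ if $v\nmid p$ and $4+[K_v:\Q_p]$ if $v\mid p$. For $v\in S$ they are stable under conjugation by $\GL_n(\cO)$, since the residual representation is trivial and $\GL_n$ is connected.

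A point whose associated smooth representation $\pi_v$ is generic is a smooth point, and so lies on a unique component \cite[Lemma 1.3.2]{BLGGT}, \cite[Theorem D]{Al}. This applies to all automorphic points. In rank two, $\pi_v|_{\GL_2(\cO_{K_v})}$ is the same at all such points of a component, because the inertial type is constant and the locus with zero monodromy operator is a union of components.

Let $\bC=(\cC_v)_{v\in S}$ be a tuple of components. A lift has \emph{type} $\bC$ if it lies on $\cC_v$ for $v\in S$ and is potentially unramified elsewhere. We call $\bC$ \emph{automorphic for} $\bar\tau$ if $\bar\tau$ has an automorphic lift of type $\bC$.

\subsection{Patching and multiplicities}\label{ss:patch}
Since $\zeta_{12}\in K$, the extension $K/K^+$ is unramified at finite places and $[K^+:\Q]$ is even. So for $n=2,4$ there is a definite unitary group in $n$ variables that is quasi-split at all finite places. Let $\bar\tau$ be good of rank $n$ and unramified outside a finite set $T\supset S$ of split places. Let $R$ be its deformation ring with ramification allowed in $T$. Let $U=\prod U_v$ be a sufficiently small level, hyperspecial outside $T$.

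We use the patching construction of \cite[\S4]{Th}. Its Taylor--Wiles primes exist by \cite[Proposition 2.21]{Th}, because $\bar\tau$ is good and $K$ contains $i$ and $\zeta_p$. They depend only on $\bar\tau$ and $T$. The spaces of forms at each level are exact in the coefficient module, so all coefficient modules can be patched together, as in \cite[\S4]{GK}. The construction yields the following.

\begin{proposition}\label{prop:patch}
There are power series rings $\Lambda$ over $\cO$ and $R_\infty$ over $\widehat\bigotimes_{v\in T}R_v^\square$, a map $\Lambda\to R_\infty$, and a surjection $R_\infty/\mathfrak a\to R$, where $\mathfrak a$ is the augmentation ideal of $\Lambda$. There is an exact functor $\cM$ from continuous representations of $\prod_{v\in T}U_v$ on finitely generated $\cO$-modules to finitely generated $R_\infty$-modules. If $V$ is $\cO$-free and locally algebraic, then:
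\begin{enumerate}
\item $\cM(V)$ is finite free over $\Lambda$, and $\cM(V)/\mathfrak a$ is dual to the space of forms of level $U$ with coefficients in $V^\vee$, localized at $\bar\tau$, with $R$ acting through the Hecke algebra;
\item $R_\infty$ acts on $\cM(V)$ through the potentially semistable quotient determined by $V$, which is equidimensional of dimension $\dim\Lambda$.
\end{enumerate}
\end{proposition}

Thus $\cM(V)$ is maximal Cohen--Macaulay, and its support is a union of irreducible components, each finite over $\Lambda$.

\begin{corollary}\label{cor:min}
Let $\bC$ be automorphic for a good $\bar\tau$ of rank $2$ or $4$. Every lift of type $\bC$ over $\cO$ is automorphic. Every lift of type $\bC$ over a complete Noetherian local domain of characteristic $p$ has finite image.
\end{corollary}
\begin{proof}
After a solvable extension split at $S$, the given lift and an automorphic one are both unramified outside $S$. Add an auxiliary place to make the level small. The two lifts lie on the same component of the ring in Proposition \ref{prop:patch}(2), for suitable $V$, and this component is in the support of $\cM(V)$. Its fibre over $\mathfrak a$ is finite over $\cO$ and lies in the support of $\cM(V)/\mathfrak a$. This proves the first claim. In characteristic $p$ it shows that all traces lie in $k$, so the lift is conjugate to $\bar\tau$.
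\end{proof}

Now let $\bar\tau$ be $\bar\rho$ or $\bar\rho'$. Choose a split place $v_1\notin S$ of large residue characteristic at which Frobenius has distinct eigenvalues on $\bar\tau$, and put $T=S\cup\{v_1\}$. Let $\Gamma$ be the $p$-part of the multiplicative group of the residue field at $v_1$. Every lift at $v_1$ is a sum of two tame characters. So the components at $v_1$ are formally smooth and are indexed by ordered pairs of characters of $\Gamma$.

The determinant on inertia is constant on any component. Call a component at $v_1$ \emph{admissible} for $\bC$ if the resulting inertia characters at $T$ are restrictions of a lift $\delta$ of $\det\bar\tau$, unramified outside $T$, with $\delta\delta^c=\epsilon^{-2}$. The next lemma adapts the method of Khare--Wintenberger \cite{KW}.

\begin{lemma}\label{lem:exist}
The number of admissible components is positive and independent of $\bC$. Suppose that all lifts of type $\bC$ over domains of characteristic $p$ have finite image. Then each admissible component carries a characteristic zero lift of type $\bC$ that is unramified outside $T$.
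\end{lemma}
\begin{proof}
Divide $\epsilon\delta$ by the Teichm\"uller lift of its reduction. By class field theory we then seek a character of $\mathrm U_1(K^+)\backslash\mathrm U_1(\A_{K^+}^\infty)$, with values in the divisible group of principal units of $\ol\Z_p$, that is prescribed on the maximal compact subgroup. It exists if and only if the prescription is trivial on the group $\mu$ of $p$-power roots of unity in $K$. As $\mu$ injects into $\Gamma$, exactly $|\Gamma|^2/|\mu|$ components are admissible.

Fix $\delta$ and the discriminant of the pairing, that is, fix the composite $G_{K^+}\to\mathcal G_2/\SL_2$. Lifts are then governed by $\mathfrak{sl}_2$. Adequacy gives $H^0(G_K,\mathfrak{gl}_2/k)=0$, so the formal group of $\PGL_2$ acts freely on them. Let $\Sigma$ consist of $T$ and the real places. Framing at $\Sigma$ by this group adds $3|\Sigma|$ variables to the deformation ring.

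The Tate dual of $\mathfrak{sl}_2$ is $(\mathfrak{gl}_2/k)(1)$, which has no invariants. So the global $H^2$ surjects onto the sum of the local $H^2$ at $\Sigma$. Write $\chi=h^0-h^1+h^2$ for $\mathfrak{sl}_2$, and note that $\dim Z^1=3-h^0+h^1$. Obstruction theory, as in \cite[II, \S4]{KW}, presents the framed ring over the product of the local lifting rings with
\[
\#\text{generators}-\#\text{relations}\ \ge\ \sum_{v\in\Sigma}\chi(G_{K^+_v})-\chi(G_{K^+,\Sigma})=0,
\]
by Tate's Euler characteristic formulae. At a real place a lift is a symmetric $2\times2$ matrix of given determinant, which has relative dimension $2$. At a finite place, fixing the determinant imposes one equation on the chosen component. The product of the local conditions therefore has dimension at least $1+3|T|+3[K^+:\Q]=1+3|\Sigma|$. So the deformation ring $R'$ with these conditions has dimension at least one.

By hypothesis, any point of $R'$ over a domain of characteristic $p$ has traces in $k$, and so is conjugate to $\bar\tau$. Its pairing is then determined by the discriminant. Hence $R'/\varpi$ is Artinian, and $R'[1/p]\ne0$.
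\end{proof}

Let $U_v$ be the Iwahori subgroup for $v\in S$ prime to $p$, and its pro-unipotent radical for $v\mid p$ and for $v_1$. For $v\in S$ define a character of $U_v$ of order $p$ by
\[
\theta_v\begin{pmatrix}\alpha&\beta\\ \varpi_v\gamma&*\end{pmatrix}=
\begin{cases}\zeta_p^{\operatorname{Tr}(\bar\beta+\bar\gamma)}&v\mid p,\\ \chi_v(\bar\alpha)&v\nmid p,\end{cases}
\]
where $\chi_v$ has order $p$. An irreducible $\pi_v$ containing $\theta_v$ is supercuspidal if $v\mid p$, since it contains a ramified simple stratum \cite[\S14]{BH}. If $v\nmid p$ it is a principal series with distinct inertia characters.

Let $V_v$ be either $\theta_v$, with weights $\{0,1\}$ if $v\mid p$, or a lattice in an irreducible algebraic representation, understood to be trivial if $v\nmid p$. For a component $\cC$ at $v$ with the weights of $V_v$, put
\[
\mu(V_v,\cC)=\dim\operatorname{Hom}_{U_v}(V_v^{\rm sm},\pi_v)\cdot e(\cC/\varpi).
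\]
Here $V_v^{\rm sm}$ is $\theta_v$ or $1$ respectively, $\pi_v$ is a generic representation arising on $\cC$, and $e$ is the Hilbert--Samuel multiplicity. For all other components put $\mu(V_v,\cC)=0$. These numbers are purely local, and for given $V_v$ only finitely many are nonzero.

\begin{lemma}\label{lem:count}
There is $\kappa>0$ such that, for all $V=\bigotimes_{v\in S}V_v$ as above,
\[
\sum_{\bC\text{ automorphic for }\bar\tau}\ \prod_{v\in S}\mu(V_v,\cC_v)=\kappa\cdot\rk V.
\]
\end{lemma}
\begin{proof}
Each component of the support of $\cM(V)$ surjects onto $\operatorname{Spec}\Lambda$, so it contains an automorphic point. That point is smooth, so $\cM(V)$ is free there, with rank the dimension of the corresponding Hecke eigenspace. By multiplicity one \cite[Th\'eor\`emes 5.4, 5.9]{La}, this rank is $2\prod_{v\in S}\dim\operatorname{Hom}_{U_v}(V_v^{\rm sm},\pi_v)$, where the factor $2$ comes from $v_1$.

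By Corollary \ref{cor:min} and Lemma \ref{lem:exist}, an automorphic $\bC$ occurs with exactly its admissible components at $v_1$. So the sum in the lemma is a fixed positive multiple of $e(\cM(V)/\varpi)$. All composition factors of $V/\varpi$ are trivial, so exactness gives $e(\cM(V)/\varpi)=\rk V\cdot e(\cM(k))$. Finally $\kappa>0$ because $\rho_0$ or $\rho_0'$ contributes for one algebraic $V$.
\end{proof}

Let $\cA_v$ be the set of components at $v$ that occur in some tuple automorphic for $\bar\rho$.

\begin{lemma}\label{lem:theta}
If $\mu(\theta_v,\cC)>0$, then $\cC\in\cA_v$.
\end{lemma}
\begin{proof}
Consider the tuples with $\mu(\theta_v,\cC_v)>0$ for all $v\in S$. By Lemma \ref{lem:count}, one of them is automorphic. Over a suitable solvable extension $L$, their points all become unramified away from $p$, and crystalline with weights $\{0,1\}$ at $p$. At $p$ they are not ordinary, because their Weil--Deligne representations were irreducible.

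The non-ordinary crystalline lifts with weights $\{0,1\}$ of the trivial representation of rank two form a single component. This is \cite[Corollary 2.5.16]{Ki1} with \cite[Proposition 2.3]{Ge} for odd $p$, and \cite[\S2.3]{Ki2} for $p=2$. So all our tuples restrict into one automorphic tuple over $L$. Corollary \ref{cor:min} over $L$ verifies the hypothesis of Lemma \ref{lem:exist} for each of them. The resulting lifts are automorphic over $L$, hence over $K$.
\end{proof}

\subsection{Exchanging components}\label{ss:swap}
An analogue of the next lemma for totally real fields is used in \cite{Di}.

\begin{lemma}\label{lem:factors}
Let $\tau_1,\tau_2$ be polarized de Rham representations of rank two, unramified almost everywhere. If $\tau_1\otimes\tau_2\otimes\eta$ is irreducible and automorphic, then $\tau_1$ and $\tau_2$ are automorphic.
\end{lemma}
\begin{proof}
At each embedding the two gaps $b_1,b_2$ are positive and distinct. Suppose first that one factor, say $\tau_2$, is induced from a quadratic extension $L$. It is automorphic by automorphic induction, and $L$ is CM by regularity. The tensor product is induced from a twist of $\tau_1|_{G_L}$, which is therefore automorphic \cite[Lemma 2.2.4]{BLGGT}. Now apply (A).

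Otherwise $\ad\tau_1$ and $\ad\tau_2$ are irreducible, with different weights. Let $\Pi$ be the cuspidal representation with the Satake parameters of $\tau_1\otimes\tau_2$. It has no nontrivial self-twist. So $\chi=\det\tau_1\det\tau_2$ is the only character with $\Pi\simeq\Pi^\vee\otimes\chi$. The central character of $\Pi$ is $\chi^2$, whereas for an Asai transfer it would differ from $\chi^2$ by a nontrivial quadratic character. By \cite[Theorem 1.1 and \S3]{AR}, either $\Pi=\pi_1\boxtimes\pi_2$, or $\Pi$ comes from $\mathrm{GSp}_4$ and $\wedge^2\Pi\otimes\chi^{-1}=1\boxplus\Pi_5$.

In the second case $\Pi_5$ has the regular integral infinitesimal character $\{0,\pm b_1,\pm b_2\}$ by \cite{Kim}, so its cuspidal summands have Galois representations \cite{HLTT}. Then $\ad\tau_1\oplus\ad\tau_2$ contains the trivial character, which is false.

Thus $\Pi=\pi_1\boxtimes\pi_2$, and $\Ad\pi_1,\Ad\pi_2$ are regular algebraic and cuspidal. After renumbering, $\Ad\pi_j$ has Galois representation $\ad\tau_j$. It is therefore conjugate self-dual, and its infinity type matches the gaps of $\tau_j$. So $\pi_{j,\infty}$ differs from the infinity type prescribed by $\tau_j$ by a character $\nu$. Comparing determinants shows that $\nu^2$ is the infinite part of a Hecke character. Hence $\nu$ is trivial on a finite index subgroup of the units, and extends to a Hecke character. After twisting, $\pi_j$ is regular algebraic with the weights of $\tau_j$. Its Galois representation has the same adjoint as $\tau_j$, so it is a twist of $\tau_j$. The twisting character has finite order, again by comparing determinants.
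\end{proof}

\begin{lemma}\label{lem:swap}
Let $\bC$ be automorphic for $\bar\rho$ and $\bB$ for $\bar\rho'$, with different gaps at every embedding. Exchange their entries on a subset of $S$, obtaining $\bC^*$ and $\bB^*$. Then $\bC^*$ is automorphic for $\bar\rho$ and $\bB^*$ for $\bar\rho'$.
\end{lemma}
\begin{proof}
Take automorphic lifts $\tau,\tau'$ of types $\bC,\bB$. Then $\tau\otimes\tau'\otimes\eta$ is regular and irreducible, and it is automorphic by \cite[Theorem M]{Ra}. Let $\mathbf E$ be its type. At $v\in S$, the product of the two components is irreducible. Its image under the tensor product map contains a point lying only on the $v$-entry of $\mathbf E$, so the whole image lies on that entry. Reversing the two factors conjugates by a permutation matrix, which preserves components. So lifts of types $\bC^*$ and $\bB^*$ also give a tensor product of type $\mathbf E$.

In particular, let $\tau_1$ be a lift of type $\bC^*$ over a domain of characteristic $p$. Then $\tau_1\otimes\bar\rho'\otimes\bar\eta$ has finite image by Corollary \ref{cor:min}, and hence so does $\tau_1$. The same holds for $\bB^*$. Lemma \ref{lem:exist} now gives characteristic zero lifts of both types. They are automorphic by Corollary \ref{cor:min} and Lemma \ref{lem:factors}.
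\end{proof}

\begin{proposition}\label{prop:local}
Every tuple in $\prod_{v\in S}\cA_v$ is automorphic for $\bar\rho$. For each $v\in S$ and each algebraic $V_v$,
\begin{equation}\label{eq:local}
\sum_{\cC\in\cA_v}\mu(V_v,\cC)=\rk V_v\cdot\sum_{\text{all }\cC}\mu(\theta_v,\cC).
\end{equation}
\end{proposition}
\begin{proof}
Let $\bC,\bC'$ be automorphic for $\bar\rho$, and let $S=I\sqcup J$. By Lemma \ref{lem:count}, there is a tuple $\bB$, automorphic for $\bar\rho'$, whose gaps exceed all those of $\bC$ and $\bC'$. By Lemma \ref{lem:swap}, $(\bC_I,\bB_J)$ is automorphic for $\bar\rho$ and $(\bB_I,\bC'_J)$ for $\bar\rho'$. Exchanging these two on $J$ shows that $(\bC_I,\bC'_J)$ is automorphic for $\bar\rho$. The first claim follows by induction.

The sum in Lemma \ref{lem:count} therefore factors over $S$. Compare $V_v$ with $\theta_v$, keeping the other factors fixed, and use Lemma \ref{lem:theta}.
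\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}
Fix $v\in S$, and let $V_v$ be the algebraic representation given by the weights of $\rho$. For each of the finitely many $\cC\in\cA_v$ with $\mu(V_v,\cC)>0$, choose an automorphic lift exhibiting it. By (B), these lifts and $\rho,\rho_0,\rho_0'$ all become automorphic over a Galois extension $K'/K$. Let $K''$ be the decomposition field of a place above $v$. Decomposition groups are solvable, so they are all automorphic over $K''$. Moreover $K''$ has a place $v''$ with $K''_{v''}=K_v$.

In particular $\rho$ lies on a unique component $\cC_v$ at $v$, and $\mu(V_v,\cC_v)>0$ because $\rho$ is semistable. The set $\cA_{v''}$ contains $\cC_v$ and every component contributing to the left side of \eqref{eq:local} over $K$. But the right side of \eqref{eq:local} is the same for $(K,v)$ and $(K'',v'')$. Hence $\cC_v\in\cA_v$.

This holds for every $v\in S$. So the type of $\rho$ is automorphic by Proposition \ref{prop:local}, and $\rho$ is automorphic by Corollary \ref{cor:min}. \qed

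\section{Four dimensional representations and the Proofs of Theorems \ref{thm:main} and \ref{thm:family}}\label{s:four}

\subsection{A chain of congruences}
Call $x$ \emph{large} if it is nondegenerate and $\sigma_x$ is irreducible over every cyclotomic field where it is defined. For large $x$, the automorphy of $\sigma_x$ depends neither on $p$ nor, by (A), on that field. We always apply Theorem \ref{thm:lift} to the twist by $\eta^{-1}$.

\begin{lemma}\label{lem:odd}
Let $x,x'$ be large, with $x-x'$ of odd order. If $\sigma_x$ is automorphic, then so is $\sigma_{x'}$.
\end{lemma}
\begin{proof}
Choose $M$ divisible by $24$ with $Mx=Mx'=0$. By (C), there is a prime $\ell\equiv1\pmod M$ such that $\bar\sigma_{x,\ell}$ and $\bar\sigma_{x',\ell}$ are irreducible over $\Q(\zeta_{M\ell})$. Take $z$ and $m$ from Lemma \ref{lem:dihedral}, and work over $\Q(\zeta_{M\ell^m})$. This is a cyclic extension of $\Q(\zeta_{M\ell})$ of odd degree, so both reductions stay irreducible.

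For odd $p$, a finite irreducible subgroup of $\GL_2(\ol\F_p)$ is adequate unless $p\in\{3,5\}$ and its projective image is $\mathrm{PSL}_2(\F_3)$, $\mathrm{PSL}_2(\F_5)$ or $\PGL_2(\F_5)$ \cite[Proposition A.2.1]{BLGG}. So Lemma \ref{lem:cong} and Theorem \ref{thm:lift} at $\ell$ show that $\sigma_{x+z}$ is automorphic. Now add the $p$-primary parts of $x'-x$ one at a time. By Lemma \ref{lem:dihedral}, at each step the reduction modulo $p$ is irreducible, with projective image of order divisible by $\ell>5$. It is therefore adequate, and Theorem \ref{thm:lift} applies. We reach $\sigma_{x'+z}$, and one more application at $\ell$ gives $\sigma_{x'}$.
\end{proof}

\begin{proposition}\label{prop:all}
Let $x$ be nondegenerate, with $4\mid M$ and $Mx=0$. Over $\Q(\zeta_M)$, the representation $\sigma_x$ is automorphic or is a sum of two algebraic Hecke characters.
\end{proposition}
\begin{proof}
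If $x$ is not large, then over an abelian extension $\sigma_x$ splits into two characters, which are distinct by regularity. So $\sigma_x$ is a sum of characters or is induced from a quadratic extension, and the claim follows from class field theory and automorphic induction.

Let $x$ be large, with $2$-primary part $x_2$. Put $x_0=(1/4,1/2)$. By the case $j=6$ of \cite[\S4.4]{HMM2}, $\sigma_{x_0}$ agrees over $\Q(\zeta_8)$ with the representation of the non-CM newform $f_{32.3.c.a}$. So $x_0$ is large and $\sigma_{x_0}$ is automorphic. With $y=(1/7,3/7)$, consider
\[
x_0\ \longrightarrow\ x_0+y\ \longrightarrow\ x_2+y\ \longrightarrow\ x.
\]
By Lemmas \ref{lem:cong} and \ref{lem:two}, the two middle parameters have the same reduction modulo $2$, with projective image $\PGL_2(\F_8)$ over every cyclotomic field. In particular they are large. Automorphy passes along the first and third arrows by Lemma \ref{lem:odd}. It passes along the second by Theorem \ref{thm:lift} at $p=2$, whose condition on the pairing holds by Proposition \ref{prop:sigma}(2).
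\end{proof}

\subsection{Proof of Theorem \ref{thm:family}}
Let $\pi_1$ and $\pi_2$ correspond by Proposition \ref{prop:all} to the parameters $(-r/2,d)$ and $((1-r)/2,d)$. By local-global compatibility they are unramified outside $M$, with Hecke eigenvalues the corresponding sums $\BS_\wp$. Now apply Lemma \ref{lem:split}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $x=(-r/2,1/2)$ and $\sigma=\sigma_x$. The involution $(t,u)\mapsto(1/t,1/u)$ of $X$ fixes $g_1$ and multiplies $g_2$ by $t/u^2$. Since $\phi(t)=\phi(g_1)$, the two sums in Lemma \ref{lem:split} agree, and
\begin{equation}\label{eq:tensor}
\Omega_\wp H_q(\HD_4(r);-1;\wp)=\bigl(\psi(\wp)+\ol{\psi(\wp)}\bigr)\,\BS_\wp(x).
\end{equation}
The character $\psi$ has weights $0$ and $1$ at each pair of conjugate embeddings. Its theta series $f_{2,r}$ is a cuspidal Hilbert newform over $K^+$ of parallel weight two, with $\rho_{f_{2,r}}|_{G_K}=\psi\oplus\ol\psi$.

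It remains to descend $\sigma$. With $R=\iota_\wp(r)$, the left side of \eqref{eq:tensor} is
\[
\frac1{q^2(1-q)}\sum_\chi\chi(-1)\left[\g(R\chi)\,\g(\phi\chi)\,\g(\ol\chi)\,\g(\ol R\phi\ol\chi)\right]^2 .
\]
Complex conjugation has the effect of replacing $R$ by $\ol R$. The substitution $\chi\mapsto\phi\ol\chi$ undoes this, because $q\equiv1\pmod4$. So the sum is real. At a prime $\wp$ of degree one, $\psi(\wp)$ and $\ol{\psi(\wp)}$ have different $\wp$-adic valuations, so their sum is nonzero. Thus $\BS_\wp(x)$ is real at these primes. As $\sigma^c$ has traces $\ol{\BS_\wp(x)}$, we get $\sigma^c\simeq\sigma$.

If $\sigma$ is irreducible, its cuspidal representation is invariant under $c$ and so descends to $K^+$ by quadratic base change. The weights are $\{0,2\}$ at every embedding, so the descent is a discrete series of weight three at every real place. Let $f_{3,r}$ be its newform.

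If $\sigma=\xi\oplus\xi'$, purity forces $\xi$ to have weights $0$ and $2$ at each pair of conjugate embeddings. Hence $\xi^c\ne\xi$ and $\xi'=\xi^c$, and we let $f_{3,r}$ be the theta series of $\xi$.

In both cases $\rho_{f_{3,r}}|_{G_K}\simeq\sigma$, and the theorem follows from \eqref{eq:tensor}. \qed

\begin{thebibliography}{99}
\small
\bibitem{HMM2} M. Allen, B. Grove, L. Long, F.-T. Tu, The explicit hypergeometric-modularity method II, arXiv:2411.15116.
\bibitem{Al} P. B. Allen, Deformations of polarized automorphic Galois representations and adjoint Selmer groups, \emph{Duke Math. J.} 165 (2016).
\bibitem{AR} M. Asgari, A. Raghuram, A cuspidality criterion for the exterior square transfer of cusp forms on GL(4), arXiv:0712.4315.
\bibitem{BLGG} T. Barnet-Lamb, T. Gee, D. Geraghty, Serre weights for rank two unitary groups, \emph{Math. Ann.} 356 (2013).
\bibitem{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty, R. Taylor, Potential automorphy and change of weight, \emph{Ann. of Math.} 179 (2014).
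\bibitem{BH} C. Bushnell, G. Henniart, \emph{The local Langlands conjecture for GL(2)}, Springer, 2006.
\bibitem{CEG} F. Calegari, M. Emerton, T. Gee, Globally realizable components of local deformation rings, arXiv:1807.03529.
\bibitem{Ca} A. Caraiani, Monodromy and local-global compatibility for $l=p$, \emph{Algebra Number Theory} 8 (2014).
\bibitem{CHT} L. Clozel, M. Harris, R. Taylor, Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations, \emph{Publ. Math. IH\'ES} 108 (2008).
\bibitem{Da} H. Darmon, Rigid local systems, Hilbert modular forms, and Fermat's last theorem, \emph{Duke Math. J.} 102 (2000).
\bibitem{Di} L. Dieulefait, How to facet a gemstone: from potential modularity to modularity lifting, arXiv:2611.32569.
\bibitem{EV} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.
\bibitem{Ge} T. Gee, A modularity lifting theorem for weight two Hilbert modular forms, \emph{Math. Res. Lett.} 13 (2006).
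\bibitem{GK} T. Gee, M. Kisin, The Breuil--M\'ezard conjecture for potentially Barsotti--Tate representations, \emph{Forum Math. Pi} 2 (2014).
\bibitem{GLRT} B. Grove, L. Long, E. Rosen, F.-T. Tu, The explicit hypergeometric modularity method III, arXiv:2607.25173.
\bibitem{GHT} R. Guralnick, F. Herzig, P. H. Tiep, Adequate subgroups and indecomposable modules, \emph{J. Eur. Math. Soc.} 19 (2017).
\bibitem{HLTT} M. Harris, K.-W. Lan, R. Taylor, J. Thorne, On the rigid cohomology of certain Shimura varieties, \emph{Res. Math. Sci.} 3 (2016).
\bibitem{Il} L. Illusie, Autour du th\'eor\`eme de monodromie locale, \emph{Ast\'erisque} 223 (1994).
\bibitem{KW} C. Khare, J.-P. Wintenberger, Serre's modularity conjecture (I), (II), \emph{Invent. Math.} 178 (2009).
\bibitem{Kim} H. Kim, Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$, \emph{J. Amer. Math. Soc.} 16 (2003).
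\bibitem{Ki0} M. Kisin, Potentially semi-stable deformation rings, \emph{J. Amer. Math. Soc.} 21 (2008).
\bibitem{Ki1} M. Kisin, Moduli of finite flat group schemes, and modularity, \emph{Ann. of Math.} 170 (2009).
\bibitem{Ki2} M. Kisin, Modularity of 2-adic Barsotti--Tate representations, \emph{Invent. Math.} 178 (2009).
\bibitem{KY} M. Kita, M. Yoshida, Intersection theory for twisted cycles I, II, \emph{Math. Nachr.} 166, 168 (1994).
\bibitem{La} J.-P. Labesse, Changement de base CM et s\'eries discr\`etes, in \emph{On the stabilization of the trace formula}, International Press, 2011.
\bibitem{MB} S. Maity, R. Barman, Explicit hypergeometric modularity of certain weight two and four Hecke eigenforms, arXiv:2604.02723.
\bibitem{Mc} D. McCarthy, Transformations of well-poised hypergeometric functions over finite fields, \emph{Finite Fields Appl.} 18 (2012).
\bibitem{MP} D. McCarthy, M. Papanikolas, A finite field hypergeometric function associated to eigenvalues of a Siegel eigenform, \emph{Int. J. Number Theory} 11 (2015).
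\bibitem{Ra} D. Ramakrishnan, Modularity of the Rankin--Selberg $L$-series, and multiplicity one for SL(2), \emph{Ann. of Math.} 152 (2000).
\bibitem{Th} J. Thorne, A 2-adic automorphy lifting theorem for unitary groups over CM fields, \emph{Math. Z.} 285 (2017).
\bibitem{We} A. Weil, Jacobi sums as ``Gr\"ossencharaktere'', \emph{Trans. Amer. Math. Soc.} 73 (1952).
\bibitem{R2} \emph{On modularity of totally real rank 2 hypergeometric motives and Darmon's program}, preprint, arXiv:2612.18507.
\bibitem{Odd} \emph{Hilbert modularity of finite-field hypergeometric functions with odd denominators}, preprint, arXiv:2612.23598.
\end{thebibliography}

\end{document}
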